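\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Conjecture}[theorem]{Conjecture}
\newtheorem{Corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}

\title[The sharp quadratic Vinogradov mean value theorem]{The sharp quadratic Vinogradov mean value theorem for small sets in almost all prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $A\subseteq\F_p$, let $J_s(A)$ count the solutions in $A$ to
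\[ \sum_{i=1}^s(x_i-x_{i+s})=\sum_{i=1}^s(x_i^2-x_{i+s}^2)=0. \]
We show that for all but $x^{o(1)}$ primes $p\le x$, every set $A\subseteq\F_p$ with $|A|\le\exp((\log p)^{1/17})$ obeys the conjectured bound
\[ J_s(A)\ll_\epsilon|A|^{2s-3+\epsilon}\qquad(s\ge3). \]
The main tool is an inverse theorem valid in all abelian groups: up to a factor $|A|^\epsilon$, any excess of the $s$-fold additive energy of $A$ over the diagonal is already attained on a subset of additive dimension $O_{s,\epsilon}((\log|A|)^8)$. Its proof uses entropy and the threshold saturation phenomenon from coding theory.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns Vinogradov's system with variables in an arbitrary subset of a prime field. For a finite subset $A$ of a field, write $J_{s,k}(A)$ for the number of $(x_1,\dots,x_{2s})\in A^{2s}$ with
\begin{equation}\label{vin}
\sum_{i=1}^s(x_i^j-x_{i+s}^j)=0\qquad(1\le j\le k),
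\end{equation}
and put $J_s(A)=J_{s,2}(A)$. When $A=\{1,\dots,N\}$, Bourgain--Demeter--Guth \cite{BDG} and Wooley \cite{Wo} proved that
\begin{equation}\label{mc}
J_{s,k}(A)\ll_{s,k,\epsilon}|A|^\epsilon\big(|A|^s+|A|^{2s-k(k+1)/2}\big).
\end{equation}
The same is expected for every finite set of integers. For $k=2$ this was asked by Bourgain--Demeter \cite{BD}. After progress by Mudgal \cite{Mu}, it was recently proved for all finite $A\subseteq\mathbb R$ by Cushman--Demeter--Wu \cite{CDW}.

Each of these proofs cuts $A$ into short intervals or residue classes, and for a general subset of $\F_p$ there is no such decomposition. Mansfield--Mudgal \cite{MM} used incidence geometry instead to show that $J_s(A)\ll|A|^{2s-2-1/9}$ for $s\ge3$ and $|A|\ll p^{1/2}$. They proposed the following as the goal.

\begin{Conjecture}\label{conj}
If $s\ge3$ and $A\subseteq\F_p$ is sufficiently small in terms of $p$, then $J_s(A)\ll_{s,\epsilon}|A|^{2s-3+\epsilon}$ for every $\epsilon>0$.
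\end{Conjecture}

Intervals show that the exponent $2s-3$ cannot be lowered. The Szemer\'edi--Trotter theorem has since been proved in $\F_p^2$ by Lewko \cite{Le1} and by Miao--Xie \cite{MX}. Feeding it into the iteration in \cite[\S5]{MM} gives
\begin{equation}\label{st}
J_s(A)\ll_{s,\epsilon}|A|^{2s-3+2^{2-s}+\epsilon}\qquad(|A|\le p^{1/(s-1)}),
\end{equation}
so that the exponent in the critical case $s=3$ is $7/2$. See also \cite{Le2} for a study of \eqref{vin} over finite fields aimed at extractors. Our main result reaches the conjectured exponent. We call a set of primes \emph{thin} if it has $O(\exp((\log x)^{0.97}))$ elements up to $x$.

\begin{theorem}\label{main}
There is a thin set $\mathscr E$ of primes with the following property. If $p\notin\mathscr E$ and $A\subseteq\F_p$ satisfies $|A|\le\exp((\log p)^{1/17})$, then for all $s\ge3$ and $\epsilon>0$ we have
\[ J_s(A)\ll_\epsilon|A|^{2s-3+\epsilon}. \]
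The same bound holds for every odd prime $p$ when $|A|\le\exp((\log\log p)^{1/17})$.
\end{theorem}

The set $\mathscr E$ does not depend on $A$, $s$ or $\epsilon$. The theorem falls short of what should be true, namely the same bound for every prime and all $|A|\le p^{1/2}$. In particular, we do not improve on \eqref{st} when $|A|$ is a fixed power of $p$. We have not optimised the exponent $1/17$.

The proof passes to characteristic zero. Grosu \cite{Gr} showed that subsets of $\F_p$ of size about $\log\log\log p$ can be modelled in $\CC$, and this route is suggested in \cite{MM}. Our sets are far too large for such a lifting argument, so we first show that any counterexample contains another one which needs very few generators. For a finite subset $A$ of an abelian group $G$, let $E_s(A)$ count the solutions in $A$ to
\begin{equation}\label{rel}
x_1+\dots+x_s=x_{s+1}+\dots+x_{2s}.
\end{equation}
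Let $\dim A$ be the least $r$ for which there are $g_1,\dots,g_r\in G$ with
\[ A\subseteq\{e_1g_1+\dots+e_rg_r: e_1,\dots,e_r\in\{-1,0,1\}\}. \]

\begin{theorem}\label{loc}
Let $s\ge2$, let $\epsilon>0$ and let $A$ be a finite, non-empty subset of an abelian group. Then some non-empty $B\subseteq A$ satisfies
\[ \dim B\ll_{s,\epsilon}(\log2|A|)^8\quad\text{and}\quad\frac{E_s(A)}{|A|^s}\ll_{s,\epsilon}|A|^\epsilon\,\frac{E_s(B)}{|B|^s}. \]
\end{theorem}

The Balog--Szemer\'edi--Gowers theorem needs the energy to be close to its maximum, whereas Theorem \ref{loc} has content as soon as $E_s(A)\ge|A|^{s+\delta}$. The closest earlier result known to us is due to Cohen--Zakharov \cite{CZ}. They showed that a set $A\subseteq\F_2^n$ with $|A+A|\le|A|^{2-\delta}$ meets cosets of a subspace of dimension $O_\delta(\log|A|)$ in at least $|A|^{\delta-o(1)}$ points. Related ideas appear in work of Katz--Koester \cite{KK} and Bateman--Katz \cite{BK}. For our application it is essential that the hypothesis concerns energy, that the group is arbitrary, and that $B$ inherits the excess energy of $A$.

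Theorem \ref{loc} transfers mean value estimates of every degree from $\CC$ to $\F_p$.

\begin{theorem}\label{transfer}
For all $s,k\ge2$ there is a thin set $\mathscr E_{s,k}$ of primes with the following property. If $p\notin\mathscr E_{s,k}$, if $\epsilon>0$ and if $A\subseteq\F_p$ satisfies $1\le|A|\le\exp((\log p)^{1/17})$, then there is a set $B\subseteq\CC$ with $1\le|B|\le|A|$ and
\[ |A|^{-s}J_{s,k}(A)\ll_{s,k,\epsilon}|A|^\epsilon|B|^{-s}J_{s,k}(B). \]
\end{theorem}

Thus \eqref{mc} holds for these sets $A$ in any degree in which it holds over $\CC$.

Our methods also apply to the sum-product system studied in \cite{MM}. Let $T(A)$ count the solutions in $A$ to
\[ a_1+a_2+a_3=a_4+a_5+a_6\quad\text{and}\quad a_1a_2a_3=a_4a_5a_6. \]
It was shown in \cite{MM} that $T(A)\ll|A|^{4-1/11}$ for $|A|\ll p^{1/3}$, while the diagonal solutions give $T(A)\ge|A|^3$. In the next three statements, $\mathscr E$ is the set from Theorem \ref{main}.

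\begin{theorem}\label{sp}
Let $p\notin\mathscr E$ and let $A\subseteq\F_p$ satisfy $|A|\le\exp((\log p)^{1/17})$. Then
\[ T(A)\ll_\epsilon|A|^{3+\epsilon}. \]
\end{theorem}

We record two consequences. Write $3A=A+A+A$ and $A^{(3)}=A\cdot A\cdot A$.

\begin{Corollary}\label{cor1}
Let $p$ and $A$ be as in Theorem \ref{sp} and let $S=\{a^2:a\in A\}$. Then
\[ |3A||3S|\gg_\epsilon|A|^{3-\epsilon}\quad\text{and}\quad|3A||A^{(3)}|\gg_\epsilon|A|^{3-\epsilon}. \]
\end{Corollary}

The first inequality is sharp for intervals. The second consequence is the discrete restriction estimate for the parabola, which appears in \cite{MM} with a loss of $|A|^{4/27+o(1)}$.

\begin{Corollary}\label{cor2}
Let $p$ and $A$ be as in Theorem \ref{sp}. Then every $\mathfrak a:A\to\CC$ satisfies
\[ \Big(p^{-2}\sum_{x,y\in\F_p}\Big|\sum_{a\in A}\mathfrak a(a)e\big((xa+ya^2)/p\big)\Big|^6\Big)^{1/6}\ll_\epsilon|A|^\epsilon\n{\mathfrak a}_2. \]
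\end{Corollary}

The paper is organised as follows. After collecting standard facts in \S2, we reduce Theorem \ref{loc} to two lemmata in \S3. The starting point is that an extremal weight on $A$ yields a random solution of \eqref{rel} which satisfies a Brascamp--Lieb inequality with constant exactly one. In \S4 we use this inequality to write a random element of $A$ as a sum of two parts, neither of which reveals much about it. In \S5 we extract a set of small dimension. In \S6 we adapt the argument of \cite{CDW} to complex numbers. Theorems \ref{main}, \ref{transfer} and \ref{sp} are proved in \S7, and the corollaries in \S8.

\textbf{Notation.} Both $X\ll_zY$ and $X=O_z(Y)$ mean that $|X|\le CY$ for a constant $C$ depending only on $z$. We put $e(\theta)=e^{2\pi i\theta}$, we write $1_B$ for the indicator function of $B$, and $\mathbb D(z,r)$ is the closed disc in $\CC$ with centre $z$ and radius $r$. Logarithms are natural.

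\section{Preliminaries}

Let $G$ be a discrete abelian group. For finitely supported $w:G\to\CC$, let $\widehat w$ be its Fourier transform on the compact dual group. Norms of $w$ are taken with counting measure and norms of $\widehat w$ with Haar probability measure. For $w\ge0$, orthogonality shows that $\n{\widehat w}_{2s}^{2s}$ is the sum of $w(x_1)\cdots w(x_{2s})$ over the solutions to \eqref{rel}. For finite $A\subseteq G$ we put
\[ \Lambda_s(A)=\max\{\n{\widehat w}_{2s}: \operatorname{supp}w\subseteq A,\ \n w_2\le1\}. \]
Replacing $w$ by $|w|$ does not decrease $\n{\widehat w}_{2s}$. So it suffices to consider $w\ge0$, and $\Lambda_s(A)$ depends only on which tuples in $A^{2s}$ satisfy \eqref{rel}.

\begin{lemma}\label{weights}
Every finite, non-empty $A\subseteq G$ has a non-empty subset $B$ with
\[ |A|^{-s}E_s(A)\le\Lambda_s(A)^{2s}\le(1+\log|A|)^s|B|^{-s}E_s(B). \]
\end{lemma}

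\begin{proof}
For the first inequality, take $w$ constant on $A$. For the second, choose $B$ to maximise $\lambda=|B|^{-1/2}\n{\widehat{1_B}}_{2s}$. If $w$ takes the values $w_1\ge w_2\ge\dots\ge0$, then $w=\sum_i(w_i-w_{i+1})1_{B_i}$ with $|B_i|=i$. Hence $\n{\widehat w}_{2s}\le\lambda\sum_iw_i(\sqrt i-\sqrt{i-1})\le\lambda(1+\log|A|)^{1/2}\n w_2$.
\end{proof}

All our random variables take finitely many values. We use the standard properties of entropy $H$, mutual information $I$ and relative entropy $D(\rho\|\mu)=\sum_x\rho(x)\log(\rho(x)/\mu(x))$. In particular, for every function $g\ge0$ and every set $B$,
\begin{equation}\label{dv}
D(\rho\|\mu)\ge\E_\rho\log g-\log\E_\mu g,\qquad D(\rho\|\mu)\ge\rho(B)\log\frac1{\mu(B)}-\log2.
\end{equation}
The \emph{symmetrisation} of a probability measure $\rho$ on $G$ is $\tilde\rho(x)=(\rho(x)+\rho(-x))/2$. It satisfies $H(\tilde\rho)\le H(\rho)+\log2$. If $\mu=\tilde\mu$, then $D(\tilde\rho\|\mu)\le D(\rho\|\mu)$ by convexity.

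A set is \emph{dissociated} if it satisfies no non-trivial linear relation with coefficients in $\{-1,0,1\}$. A maximal dissociated subset of $B$ has at least $\dim B$ elements. We need Rudin's inequality \cite{Ru}; see also \cite[\S4.5]{TV}.

\begin{lemma}\label{rudin}
If $B\subseteq G$ is finite and dissociated and $m\ge2$, then $\n{\widehat{1_B}}_m\ll(m|B|)^{1/2}$.
\end{lemma}

We also need the arithmetic Nullstellensatz of Krick--Pardo--Sombra \cite[Theorem 1]{KPS}.

\begin{lemma}\label{kps}
Let $f_1,\dots,f_t\in\Z[y_1,\dots,y_n]$ have degrees at most $d$, coefficients of absolute value at most $e^h$, and no common zero in $\CC^n$. Then the ideal they generate contains a positive integer $a$ with
\[ \log a\le4n(n+1)d^n\big(h+\log t+(n+7)d\log(n+1)\big). \]
\end{lemma}

\section{Proof of Theorem \ref{loc}}

By Lemma \ref{weights}, Theorem \ref{loc} follows from its weighted form.

\begin{Proposition}\label{wloc}
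Let $s\ge2$, let $\epsilon>0$ and let $A\subseteq G$ be finite and non-empty. Then some $B\subseteq A$ satisfies $\dim B\ll_{s,\epsilon}(\log2|A|)^8$ and $\Lambda_s(A)\ll_{s,\epsilon}|A|^\epsilon\Lambda_s(B)$.
\end{Proposition}

Put $n=2s$. Fix $0<\eta<1/2$ and define $q\in(1,2)$ by $1/q=1/2+\eta$. Choose $w\ge0$ on $A$ to maximise $\n{\widehat w}_n$ subject to $\n w_q=1$, and call the maximum $\kappa$. By H\"older's inequality,
\begin{equation}\label{lk}
\Lambda_s(A)\le|A|^\eta\kappa.
\end{equation}
Let $\mathbf X=(X_1,\dots,X_n)$ be a random solution to \eqref{rel} with law $\nu(\mathbf x)=\kappa^{-n}w(x_1)\cdots w(x_n)$. Let $\mu$ be the probability measure $w^q$. The next lemma is an instance of the duality between Brascamp--Lieb and entropy inequalities \cite{CC}.

\begin{lemma}\label{bl}
Each $X_i$ has law $\mu$, and every random variable $Y$ coupled with $\mathbf X$ satisfies
\[ \sum_{i=1}^nI(X_i;Y)\le qI(\mathbf X;Y). \]
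\end{lemma}

\begin{proof}
For $g_1,\dots,g_n\ge0$, orthogonality, H\"older's inequality and the maximality of $\kappa$ give
\[ \E\prod_ig_i(X_i)\le\kappa^{-n}\prod_i\n{\widehat{wg_i}}_n\le\prod_i(\E_\mu g_i^q)^{1/q}. \]
Take one $g_i$ equal to $1+th$ and the others equal to $1$. Letting $t\to0$ from both sides shows that $\E h(X_i)=\E_\mu h$ for all real $h$, which is the first claim. Now let $\nu'$ be a law on the support of $\nu$ with marginals $\mu_i$, and take $g_i=(\mu_i/\mu)^{1/q}$. Then \eqref{dv} gives $qD(\nu'\|\nu)\ge\sum_iD(\mu_i\|\mu)$. Apply this to the law of $\mathbf X$ given $Y=y$, and average over $y$.
\end{proof}

The next lemma is the heart of the paper. It relies on the strict inequality $q<2$.

\begin{lemma}\label{split}
There are random variables $U,V$, each a sum of $O_{s,\eta}(1)$ elements of $A\cup(-A)$, such that $X=U+V$ has law $\mu$ and
\[ I(X;U)\le\eta H(\mu)\quad\text{and}\quad I(X;V)\le\eta H(\mu). \]
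\end{lemma}

For a finitely supported probability measure $\rho$ on $G$, define
\[ b_m(\rho)=H(\rho)-\frac1m\max H(Z_1,\dots,Z_m). \]
The maximum is over all random tuples in which each $Z_i$ has law $\rho$ and $Z_1+\dots+Z_m$ is constant. If there is no such tuple, we set $b_m(\rho)=\infty$.

\begin{lemma}\label{dim}
There is an absolute constant $m_*$ with the following property. Let $\pi=\tilde\pi$ be a finitely supported probability measure on $G$, let $m_0\ge2m_*$, and suppose that $b_{m_0}(\pi)\le\beta$, where $\beta\ge1$. Then some finite $B\subseteq G$ satisfies
\[ \dim B\ll m_0\beta^8\quad\text{and}\quad\pi(B)\ge e^{-O(\beta)}, \]
with absolute implied constants.
\end{lemma}

We prove these two lemmata in \S4 and \S5.

\begin{proof}[Proof of Proposition \ref{wloc}]
Take $U,V$ from Lemma \ref{split}. Form the Markov chain $U_0,V_1,U_1,\dots,V_h,U_h$ in which all pairs $(U_{i-1},V_i)$ and $(U_i,V_i)$ have the law of $(U,V)$. Let $\mathbf Z$ be the tuple with entries
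\[ Z_{2i-1}=U_{i-1}+V_i\quad\text{and}\quad Z_{2i}=-(U_i+V_i)\qquad(1\le i\le h). \]
Its sum $S=U_0-U_h$ has entropy at most $2H(U)$. Since $U_0$ and $\mathbf Z$ determine the chain,
\[ H(\mathbf Z)\ge H(\mathbf Z|U_0)=hH(X|U)+hH(X|V)\ge2h(1-\eta)H(\mu). \]
Let $\mathbf Z'$ be a conditionally independent copy of $\mathbf Z$ given $S$, and multiply the whole tuple $(\mathbf Z,-\mathbf Z')$ by an independent uniform sign. The result has $4h$ entries of law $\tilde\mu$, sum zero, and entropy at least $2H(\mathbf Z)-H(S)$. Hence
\[ b_{4h}(\tilde\mu)\le\eta H(\mu)+H(U)/2h+\log2. \]
As $H(U)\ll_{s,\eta}\log2|A|$, we may choose $h=O_{s,\eta}(1)$ with $4h\ge2m_*$ so that the right side is at most $\beta=1+2\eta\log2|A|$.

Lemma \ref{dim} now gives a set $B'$ with $\dim B'\ll_{s,\eta}(\log2|A|)^8$ and $\tilde\mu(B')\gg|A|^{-O(\eta)}$. The set $B=A\cap(B'\cup-B')$ has $\dim B\le\dim B'$ and $\mu(B)\ge\tilde\mu(B')$. By H\"older's inequality and the bound $\n{w1_B}_2\le\n w_q=1$,
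\[ \mu(B)=\mathbb P(X_1\in B)\le\kappa^{-n}\n{\widehat{w1_B}}_n\n{\widehat w}_n^{n-1}\le\Lambda_s(B)/\kappa. \]
With \eqref{lk}, this gives $\Lambda_s(A)\ll|A|^{O(\eta)}\Lambda_s(B)$. It remains to take $\eta$ small in terms of $\epsilon$.
\end{proof}

\section{Splitting a random element}

In this section we prove Lemma \ref{split}. Using \eqref{rel}, we may replace $X$ by a signed sum of $n-1$ other elements. Repeating this writes $X$ as a signed sum over the leaves of a tree, and we must share the leaves between $U$ and $V$. We let the vertices carry a branching random walk on an interval, and assign each leaf according to the end at which the walk leaves the interval. The analysis is modelled on threshold saturation for spatially coupled codes, discovered by Kudekar--Richardson--Urbanke \cite{KRU}, and on its proofs by potential functions in \cite{KYMP,YJNP}.

A \emph{channel} is a Markov kernel from the support of $\mu$ to a finite set. The channel $\mathsf 1$ outputs its input and the channel $\mathsf 0$ outputs a constant. We write $\sP\succeq\sQ$ if $\sQ$ is $\sP$ followed by a further Markov kernel. The \emph{mixture} of finitely many channels picks one of them uniformly at random, and outputs both its index and its output.

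Let $X$ have law $\mu$, and let $Y,Z$ be outputs of $\sP,\sQ$ on input $X$ which are conditionally independent given $X$. We put
\[ \ip\sP\sQ=I(X;Y,Z)\quad\text{and}\quad\iota(\sP)=I(X;Y). \]
This pairing is symmetric and monotone, and it turns mixtures into averages. Moreover,
\begin{equation}\label{sub}
0\le\ip\sP\sQ-\ip\sP{\sQ'}\le\iota(\sQ)-\iota(\sQ')\qquad\text{whenever }\sQ\succeq\sQ'.
\end{equation}
Indeed, generate the output $Z'$ of $\sQ'$ from $Z$. The two differences are $H(Z|Y,Z')-H(Z|X,Z')$ and $H(Z|Z')-H(Z|X,Z')$.

Given channels $\sP_1,\dots,\sP_n$, let $\sigma$ be a uniform permutation of $\{1,\dots,n\}$ independent of $\mathbf X$. Let $Y_i$ be the output of $\sP_i$ on input $X_{\sigma(i)}$, the channels acting independently. The quantity
\[ W(\sP_1,\dots,\sP_n)=I(\mathbf X;Y_1,\dots,Y_n\,|\,\sigma) \]
is symmetric in its arguments. The variable $X_{\sigma(n)}$ has law $\mu$ and is independent of $\sigma$. Let $\sR=\sR(\sP_1,\dots,\sP_{n-1})$ be the channel given by the conditional law of $(\sigma,Y_1,\dots,Y_{n-1})$ given $X_{\sigma(n)}$. By the chain rule,
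\begin{equation}\label{chain}
W(\sP_1,\dots,\sP_n)=W(\sP_1,\dots,\sP_{n-1},\mathsf 0)+\ip{\sP_n}\sR-\iota(\sR).
\end{equation}

Write $W(\sP)=W(\sP,\dots,\sP)$. Let $\sC(\sP,\sQ)$ be the mixture, over $0\le j\le n-1$, of the channels $\sR(\sP,\dots,\sP,\sQ,\dots,\sQ)$ with $j$ copies of $\sP$. It is monotone in both arguments. Changing $\sP$ to $\sQ$ one place at a time and using \eqref{chain}, we get
\begin{equation}\label{diff}
W(\sP)-W(\sQ)=n\big(\ip\sP{\sC(\sP,\sQ)}-\ip\sQ{\sC(\sP,\sQ)}\big).
\end{equation}
Lemma \ref{bl}, with $Y$ the tuple of outputs of $\sP$ on $X_1,\dots,X_n$, says that
\begin{equation}\label{blch}
n\ip\sP{\sC(\sP,\sP)}\le qW(\sP).
\end{equation}

\begin{proof}[Proof of Lemma \ref{split}]
Write $H=H(\mu)$. Choose integers $L\ge2$ and $M$, depending only on $\eta$, with $(q/2)^L\le\eta/2$ and $M\ge16L/((2-q)\eta)$. We define channels $\sP_t^k$ for $t\in\Z$ and $k\ge0$, writing $\sQ_t^k$ for the mixture of $\sP_t^k$ and $\sP_{t+1}^k$. Set $\sP_t^k=\mathsf 1$ for $t\le0$ and $\sP_t^k=\mathsf 0$ for $t\ge2L$. For $0<t<2L$, set
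\begin{equation}\label{rec}
\sP_t^0=\mathsf 1\quad\text{and}\quad\sP_t^{k+1}=\sC(\sQ_{t-1}^k,\sQ_t^k).
\end{equation}
By induction on $k$, we have $\sP_t^k\succeq\sP_{t+1}^k$ and $\sP_t^k\succeq\sP_t^{k+1}$. So for some $k<M$, the non-negative numbers $\delta_t=\iota(\sP_t^k)-\iota(\sP_t^{k+1})$ have sum $\delta\le2LH/M$. We fix this $k$ and drop it from the notation. We claim that
\begin{equation}\label{claim}
\iota(\sP_L)\le\eta H.
\end{equation}

Put $e_t=\ip{\sP_t}{\sP_{t+1}}$ and $\sC_t=\sC(\sQ_{t-1},\sQ_t)$. By \eqref{diff},
\[ W(\sQ_{t-1})-W(\sQ_t)=\frac n2\big(\ip{\sP_{t-1}}{\sC_t}-\ip{\sP_{t+1}}{\sC_t}\big). \]
For $0<t<2L$ we have $\sC_t=\sP_t^{k+1}\preceq\sP_t$, so \eqref{sub} gives
\begin{equation}\label{two}
\ip{\sP_{t-1}}{\sC_t}\le e_{t-1}\quad\text{and}\quad\ip{\sP_{t+1}}{\sC_t}\ge e_t-\delta_t.
\end{equation}
For $t=2L$, the bracket above is at most $\iota(\sP_{2L-1})=e_{2L-1}$, again by \eqref{sub}. Since $W(\sQ_{2L})=0$, summing over $u<t\le2L$ yields
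\[ W(\sQ_u)\le\frac n2(e_u+\delta)\qquad(0\le u<2L). \]
Now let $0\le u<L$. We have $\sQ_u\succeq\sP_{u+2}$ and $\sC(\sQ_u,\sQ_u)\succeq\sC_{u+1}$. Hence \eqref{blch} and \eqref{two} give $qW(\sQ_u)\ge n(e_{u+1}-\delta)$. Therefore $e_{u+1}\le(q/2)e_u+2\delta$. As $e_0=H$, we obtain
\[ \iota(\sP_L)\le e_L\le(q/2)^LH+4\delta/(2-q)\le\eta H, \]
which is \eqref{claim}.

Unfolding \eqref{rec} describes $\sP_L$ by a random rooted tree. Each vertex has a position in $\{0,\dots,2L\}$ and a value in $A$. The root has position $L$ and value $X$. A vertex is a leaf if it has depth $k$ or if its position is $0$ or $2L$. At any other vertex, with position $t$ and value $x$, we choose $\sigma$ and $j$ uniformly and sample $\mathbf X$ conditioned on $X_{\sigma(n)}=x$. The vertex receives $n-1$ children with values $X_{\sigma(1)},\dots,X_{\sigma(n-1)}$. The first $j$ children have positions uniform in $\{t-1,t\}$, and the others have positions uniform in $\{t,t+1\}$.

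Let $\omega$ record the shape of the tree, the positions, and the choices of $\sigma$ and $j$. The output of $\sP_L$ amounts to $\omega$ together with the values at the leaves of position less than $2L$. By \eqref{rel}, $X$ is a signed sum of the values at the leaves, and the signs are determined by $\omega$. There are at most $n^M$ leaves. Let $V$ be the contribution of the leaves of position $2L$, and let $U=X-V$.

Then $U$ is a function of the output of $\sP_L$, so $I(X;U)\le\eta H$ by \eqref{claim}. The law of the construction is unchanged if we replace each position $t$ by $2L-t$, each $j$ by $n-1-j$, and reverse the order of the children. So $\omega$ and the values at the leaves of positive position also have mutual information at most $\eta H$ with $X$. They determine $V$, and hence $I(X;V)\le\eta H$.
\end{proof}

\section{Sets of small dimension}

We now prove Lemma \ref{dim}. We repeatedly decrease $b_m(\rho)$, either by lengthening the tuple or by conditioning on a partial sum. Conditioning on sums is also the basic operation in \cite{CZ,GGMT}. Note that $b_m(\rho)\ge0$, and that $b_{jm}(\rho)\le b_m(\rho)$ for every $j\in\mathbb N$, as one sees by concatenating independent tuples.

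\begin{lemma}\label{step}
Let $m\ge m_*$, where $m_*$ is a large absolute constant, and suppose that $b=b_m(\rho)$ satisfies $1000\le b<\infty$. Then one of the following holds.
\begin{enumerate}
\item[(i)] There are $j\le m$ and a random probability measure $\rho'$ with
\[ \E\rho'=\rho,\qquad\E D(\rho'\|\rho)\le8b\qquad\text{and}\qquad\E b_j(\rho')\le0.98b. \]
\item[(ii)] There is $m'\in[m,7m/4]$ with $b_{m'}(\tilde\rho)\le0.93b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(Z_1,\dots,Z_m)$ attain the maximum defining $b_m(\rho)$. Write $H=H(\rho)$ and $S_j=Z_1+\dots+Z_j$. Entropy is strictly concave, so the maximising law with the given value of $S_m$ is unique, and hence exchangeable. Also, $Z_{\le j}=(Z_1,\dots,Z_j)$ and $Z_{>j}=(Z_{j+1},\dots,Z_m)$ are conditionally independent given $S_j$, since otherwise recoupling them would increase the entropy. Put
\[ \ell_j=jH-H(Z_{\le j}|S_j)\quad\text{and}\quad I_j=I(Z_1;S_j). \]
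Conditional independence gives $H(Z_{\le j}|S_j)=H(Z_j|S_j)+H(Z_{\le j-1}|S_{j-1})$. Therefore
\[ \ell_j-\ell_{j-1}=I_j\ge0\quad\text{and}\quad\ell_m=mb. \]

Let $\rho'$ be the conditional law of $Z_1$ given $S_j$. Then $\E\rho'=\rho$ and $\E D(\rho'\|\rho)=I_j$. Given $S_j$, the tuple $Z_{\le j}$ has constant sum and all its entries have law $\rho'$. So
\[ 0\le\E b_j(\rho')\le H(Z_1|S_j)-H(Z_{\le j}|S_j)/j=\ell_j/j-I_j. \]
Let $i=\lceil m/8\rceil$. For $i<j\le m$ we thus have $I_j\le\ell_j/j\le8b$. If $\ell_j/j-I_j\le0.98b$ for one such $j$, then (i) holds.

Otherwise, for all $i<j\le m$,
\[ \frac{\ell_{j-1}}{j-1}-\frac{\ell_j}j=\frac{\ell_j/j-I_j}{j-1}\ge\frac{0.98b}{j-1}. \]
Summing, we get $\ell_i\ge ib(1+0.98\log(m/i))$. Take two conditionally independent copies of $Z_{>i}$ given $S_i$, negate the second, and multiply everything by an independent uniform sign. This gives a tuple of length $m'=2(m-i)$ with sum zero and with entries of law $\tilde\rho$. Its entropy is at least $2H(Z_{>i})-H(S_i)$. Here $H(S_i)\le\ell_i$, and
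\[ H(Z_{>i})=H(Z_1,\dots,Z_m)-H(Z_{\le i}|S_i)=(m-i)H-mb+\ell_i. \]
It follows that
\[ b_{m'}(\tilde\rho)\le\frac{2mb-\ell_i}{m'}+\log2\le\frac{2m-i(1+0.98\log(m/i))}{2(m-i)}\,b+\log2. \]
As $m\to\infty$, the last fraction tends to $(15-0.98\log8)/14<0.926$. Since $\log2<0.001b$, we obtain (ii) when $m_*$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dim}]
Put $\phi(m)=\max(1,m/m_0)^{1/8}$ and
\[ \Theta(m,\rho)=D(\rho\|\pi)+1000\,\phi(m)\,b_m(\rho). \]
We start from $(m_0,\pi)$, where $\Theta\le1000\beta$. While $b=b_m(\rho)\ge1000$, we apply Lemma \ref{step}.

In case (i), we have $\E D(\rho'\|\pi)=D(\rho\|\pi)+\E D(\rho'\|\rho)$. So some outcome $\rho'$ has $\Theta(j,\rho')\le\Theta(m,\rho)-12b$, and we pass to $(j,\rho')$. If $j<m_*$, we replace $j$ by a multiple lying in $[m_*,2m_*]$, which does not increase $\Theta$. In case (ii) we pass to $(m',\tilde\rho)$. Since $0.93\cdot(7/4)^{1/8}<0.998$, this lowers $\Theta$ by at least $2b$.

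As $\Theta\ge0$, the process stops. Before each step we have $\phi(m)\le\beta$, and a step at most doubles $m$. The final pair therefore satisfies
\[ m_*\le m\le2m_0\beta^8,\qquad D(\rho\|\pi)\le1000\beta\qquad\text{and}\qquad b_m(\rho)<1000. \]
Take a tuple attaining $b_m(\rho)$, with sum $x$. Its law has relative entropy $mb_m(\rho)$ with respect to $\rho^{\otimes m}$. So \eqref{dv} gives $\rho^{*m}(x)\ge e^{-1000m}$, and hence $\n{\widehat\rho}_m\ge e^{-1000}$.

Let $r\in\mathbb N$. By greedily subtracting multiples of indicator functions, we may write $\rho=\rho_0+\sum_i\lambda_i1_{B_i}$ with $\rho_0\ge0$ and $\lambda_i>0$. Here each $B_i$ is dissociated of size $r$, and the support $B$ of $\rho_0$ has no dissociated subset of size $r$. Then $\dim B<r$ and $\sum_i\lambda_i\le1/r$. Lemma \ref{rudin} gives
\[ e^{-1000}\le\n{\widehat\rho}_m\le\rho(B)+O\big((m/r)^{1/2}\big). \]
Taking $r$ to be a large constant multiple of $m$, we get $\rho(B)\gg1$. The second inequality in \eqref{dv} now shows that $\pi(B)\ge e^{-O(\beta)}$.
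\end{proof}

\section{Sixth moments over the complex numbers}

Our lifts will lie in $\CC$, so we need a complex version of the theorem of Cushman--Demeter--Wu.

\begin{Proposition}\label{cx}
Let $\gamma(t)=(t,t^2)\in\CC^2$ or $\gamma(t)=(t,t)\in\CC\times\CC^\times$. For every finite set $A$ in the domain of $\gamma$ and every $\epsilon>0$, we have $\Lambda_3(\gamma(A))\ll_\epsilon|A|^\epsilon$.
\end{Proposition}

The two main steps below, an application of Cauchy--Schwarz over triples of blocks and an interpolation between cone projections, are those of \cite{CDW}. What changes is that the blocks can no longer be defined by ordering $A$. Given a weight $w\ge0$ on $A$ and a set $B\subseteq A$, we write $F_B$ for the Fourier transform of $\sum_{a\in B}w(a)1_{\{\gamma(a)\}}$. We start with a standard lacunary estimate, in the spirit of \cite{Ch}.

\begin{lemma}\label{ann}
Let $B\subseteq A$, let $z\in\CC\setminus B$ and put $B_k=\{a\in B:2^k\le|a-z|<2^{k+1}\}$. Then $\n{F_B}_6^2\ll\sum_{k\in\Z}\n{F_{B_k}}_6^2$.
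\end{lemma}

\begin{proof}
By the triangle inequality, we may suppose that all $k$ with $B_k\ne\emptyset$ are congruent modulo $4$. In a solution to $a_1+a_2+a_3=a_4+a_5+a_6$, the largest $k$ which occurs must occur twice, because $5\cdot2^{k-3}<2^k$. H\"older's inequality then gives $\n{F_B}_6^6\le15\sum_k\n{F_{B_k}}_6^2\n{F_B}_6^4$.
\end{proof}

For the second curve in Proposition \ref{cx}, apply Lemma \ref{ann} with $z=0$ and cover each annulus by $O(1)$ discs $\mathbb D(c,|c|/100)$. After a dilation we may assume that $A\subseteq\mathbb D(1,1/100)$. So in both cases we may take $\gamma(t)=(t,f(t))\in\CC^2$ and $A\subseteq\Omega$, where
\[ (f,\Omega)=(t^2/2,\ \CC)\quad\text{or}\quad(f,\Omega)=(\log t,\ \mathbb D(1,1/100)). \]
In either case,
\begin{equation}\label{bilip}
0.9|z-z'|\le|f'(z)-f'(z')|\le1.1|z-z'|\qquad(z,z'\in\Omega).
\end{equation}
We regard $F_B$ as the function $\sum_{a\in B}w(a)e(\operatorname{Re}(\xi_1a+\xi_2f(a)))$ of $\xi\in\CC^2$. Its norms are then mean values over $\CC^2$.

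\begin{lemma}\label{blocks}
Let $K\ge2$ and $\theta>0$. Let $B\subseteq A$ be a union of at most $K$ sets $Q\subseteq\mathbb D(c_Q,r_Q)$, where $c_Q\in\Omega$ and the discs $\mathbb D(c_Q,4r_Q)$ are pairwise disjoint. Then
\[ \n{F_B}_6^6\ll_\theta K^{2+\theta}\sum_Q\n{F_Q}_6^6+K^2\n w_2^6. \]
\end{lemma}

\begin{proof}
Fix $z\in\CC^2$, and let $R$ be the number of triples $(Q_1,Q_2,Q_3)$ with $z\in\gamma(Q_1)+\gamma(Q_2)+\gamma(Q_3)$. We first show that $R\ll K\log K$. The rational function
\[ \phi_Q(t)=\Big(1+\Big(\frac{t-c_Q}{2r_Q}\Big)^d\Big)^{-1} \]
differs from $1_Q$ by at most $2^{1-d}$ on $B$. Choose one representation $(t_1,t_2,t_3)$ of $z$ from each of the $R\le K^3$ triples. Evaluate the $R$ corresponding products $\phi_{Q_1}(t_1)\phi_{Q_2}(t_2)\phi_{Q_3}(t_3)$ at these points. The resulting matrix is entrywise within $O(2^{-d})$ of the identity, so it is invertible for some $d\ll\log K$.

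Multiplying by the common denominator turns these products into polynomials of degree at most $3dK$. All our points have $t_3=z_1-t_1-t_2$, and $(t_1,t_2)$ lies on the conic $t_1^2+t_2^2+t_3^2=2z_2$ or on the cubic $t_1t_2t_3=e^{z_2}$. On such a curve, the polynomials of degree at most $3dK$ span a space of dimension at most $9dK$. Thus $R\le9dK$.

Applying the Cauchy--Schwarz inequality to each Fourier coefficient of $F_B^3$, we deduce that
\begin{equation}\label{sq}
\n{F_B}_6^6\ll K\log K\sum_{Q_1,Q_2,Q_3}\n{F_{Q_1}F_{Q_2}F_{Q_3}}_2^2=K\log K\,\Big\|\sum_Q|F_Q|^2\Big\|_3^3.
\end{equation}
Put $g_Q=|F_Q|^2-\n{F_Q}_2^2$, so that $\n{g_Q}_3\le2\n{F_Q}_6^2$. By \eqref{sq}, it suffices to prove that
\begin{equation}\label{cone}
\Big\|\sum_Qg_Q\Big\|_3^3\ll_\theta K^{1+\theta/2}\sum_Q\n{g_Q}_3^3.
\end{equation}

Each frequency of $g_Q$ has the form $\zeta=\gamma(a)-\gamma(b)$ with distinct $a,b\in Q$. The ratio $\zeta_2/\zeta_1$ is the average of $f'$ on the segment from $a$ to $b$, so it lies within $1.1r_Q$ of $f'(c_Q)$. Fix a smooth $\psi:\CC\to[0,1]$ which equals $1$ on $\mathbb D(0,2)$ and vanishes outside $\mathbb D(0,3)$. Let $P_Q$ be the Fourier multiplier on $\CC^2=\mathbb R^4$ with symbol
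\[ \psi\big((\zeta_2/\zeta_1-f'(c_Q))/r_Q\big), \]
taken to be $0$ when $\zeta_1=0$. By \eqref{bilip}, no two of these symbols are non-zero at the same point. Each arises by an invertible linear change of variables from $\psi(\zeta_2/\zeta_1)$, which is homogeneous of degree $0$ and smooth away from the origin. By the Mikhlin multiplier theorem \cite[Chapter IV]{St}, each $P_Q$ has norm $O_u(1)$ on $L^u(\mathbb R^4)$ for $1<u<\infty$.

The map $(h_Q)\mapsto\sum_QP_Qh_Q$ therefore has norm at most $1$ from $\ell^2L^2$ to $L^2$, and norm $O_u(K)$ from $\ell^uL^u$ to $L^u$. By the Riesz--Thorin theorem with $u$ large, its norm from $\ell^3L^3$ to $L^3$ is $O_\theta(K^{1/3+\theta/6})$. Apply this to $h_Q(\xi)=g_Q(\xi)\chi(\xi/N)$, where $\chi\ne0$ is a Schwartz function with compactly supported Fourier transform. For large $N$ we have $P_Qh_Q=h_Q$. Cubing, dividing by $N^4$ and letting $N\to\infty$ gives \eqref{cone}.
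\end{proof}

\begin{proof}[Proof of Proposition \ref{cx}]
Let $1/q=1/2+\theta$ with $0<\theta<1/2$. Choose $w\ge0$ with $\n w_q=1$ to maximise $\kappa=\n{F_A}_6$, and put $\mu=w^q$. As in \eqref{lk}, it is enough to show that $\kappa\ll_\theta1$. We have $\n w_2\le1$, and maximality gives
\begin{equation}\label{ext}
\n{F_B}_6\le\kappa\mu(B)^{1/2+\theta}\qquad(B\subseteq A).
\end{equation}

Let $0<\alpha<\beta<1/4$ be constants to be chosen. The points with $\mu(a)\ge\beta$ contribute at most $1/\beta$ to $\kappa$. Let $A'$ be the set of remaining points. If $\mu(A')<\beta$, then $\kappa\le1/\beta+\kappa/2$ and we are done. Otherwise, define
\[ \varrho(z)=\min\{t\ge0:\mu(A'\cap\mathbb D(z,t))\ge\beta\}. \]
This function is positive and $1$-Lipschitz.

Give $a\in A'$ the level $j$ for which $2^j\le\varrho(a)/100<2^{j+1}$. Partition $A'$ into \emph{cells}, each consisting of the points of some level $j$ in some half-open dyadic square of side $2^j$. For such a cell $Q$, pick $c_Q\in Q$ and put $r_Q=2^{j+1}$. Then $Q\subseteq\mathbb D(c_Q,r_Q)$, and so $\mu(Q)<\beta$. Colour each cell by its level modulo $3$ and by the two indices of its square modulo $32$.

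Distinct cells of the same colour have disjoint discs $\mathbb D(c_Q,4r_Q)$. This is clear for cells of the same level. If $Q,Q'$ have levels $j\ge j'+3$ and their discs meet, then $\varrho(c_{Q'})\ge\varrho(c_Q)-16\cdot2^j\ge84\cdot2^j>200\cdot2^{j'}$, which is impossible.

First consider the cells with $\mu(Q)\ge\alpha$. Group them by colour and by the power of two $K$ with $1/K\le\mu(Q)<2/K$, so that $1/\beta<K<2/\alpha$. Each group has at most $K$ cells. By Lemma \ref{blocks} and \eqref{ext}, its union $B$ satisfies
\[ \n{F_B}_6^6\ll_\theta K^{2+\theta}\cdot K\cdot\kappa^6K^{-3-6\theta}+K^2=\kappa^6K^{-5\theta}+K^2. \]
Together these cells contribute $O_\theta(\kappa\beta^{5\theta/6}+1/\alpha)$ to $\kappa$.

Now consider the points in the other cells. Go through $A'$ in increasing order of $\varrho$, and select $z$ whenever $\mathbb D(z,\varrho(z))$ misses the discs of the points already selected. At most $1/\beta$ points are selected. Each $a\in A'$ can be assigned to a selected $z$ with $|a-z|\le2\varrho(a)$.

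Fix $z$, and look at the points $a$ assigned to it with $2^k\le|a-z|<2^{k+1}$. Their values of $\varrho$ are at least $2^{k-1}$ and differ by at most $2^{k+2}$. So they have $O(1)$ levels and lie in $O(1)$ cells. Those lying in cells of mass less than $\alpha$ thus have total mass $\mu_k\ll\alpha$. By Lemma \ref{ann} and \eqref{ext}, the contribution of such points over all $k$, together with $z$ itself, is
\[ \ll1+\kappa\Big(\sum_k\mu_k^{1+2\theta}\Big)^{1/2}\ll1+\kappa\alpha^\theta. \]

In total, $\kappa\ll_\theta\kappa(\beta^{5\theta/6}+\alpha^\theta/\beta)+1/\alpha$. Choosing first $\beta$ and then $\alpha$ small in terms of $\theta$, we conclude that $\kappa\ll_\theta1$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{transfer} and \ref{sp}}

It remains to lift sets of small dimension. The count of zero patterns below follows R\'onyai--Babai--Ganapathy \cite{RBG} and Nelson \cite{Ne}.

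\begin{lemma}\label{lift}
Let $\mathcal F\subseteq\Z[x_1,\dots,x_n]$ be a finite set containing $x_1-x_2$. For every $r\in\mathbb N$ there is $\Delta_r\in\mathbb N$, with $\log\Delta_r\le\exp(O_{\mathcal F}(r^2))$, having the following property. If $p\nmid\Delta_r$ and $B\subseteq\F_p$ has $\dim B\le r$, then there is an injection $\tau:B\to\CC$ such that
\[ f(b_1,\dots,b_n)=0\iff f(\tau(b_1),\dots,\tau(b_n))=0 \]
for all $f\in\mathcal F$ and $b_1,\dots,b_n\in B$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the set of polynomials $f(l_1,\dots,l_n)$, where $f\in\mathcal F$ and the $l_i$ are linear forms in $y_1,\dots,y_r$ with coefficients in $\{-1,0,1\}$. Then $|\mathcal Q|\le e^{O(r)}$. The \emph{pattern} of a point $\mathbf g\in\F_p^r$ is the set $Z$ of members of $\mathcal Q$ that vanish at $\mathbf g$. Let $P_Z$ be the product of the members of $\mathcal Q\setminus Z$. Its degree is at most $d$ and its coefficients have absolute value at most $e^h$, for some $d,h\le e^{O(r)}$.

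Let $R$ be the number of patterns that occur as both $p$ and $\mathbf g$ vary. We claim that the $2^R$ subset sums of the polynomials $P_Z$ are distinct. If not, there is a non-empty relation $\sum\pm P_Z=0$ over $\Z$. Choose a pattern $Z$ in it that is maximal under inclusion, and evaluate the relation at a point $\mathbf g$ with pattern $Z$. Since $P_{Z'}(\mathbf g)\ne0$ exactly when $Z\subseteq Z'$, precisely one term survives, which is a contradiction. Hence $2^R\le(2Re^h+1)^{(d+1)^r}$, and so $R\le e^{O(r^2)}$.

For each of these patterns, consider the polynomials in $Z$ together with $1-y_0P_Z$, where $y_0$ is a new variable. If they have no common complex zero, then Lemma \ref{kps} places a positive integer $a_Z$ in their ideal, with $\log a_Z\le e^{O(r^2)}$. The pattern $Z$ can then occur modulo $p$ only if $p\mid a_Z$. Let $\Delta_r$ be the product of these integers $a_Z$.

Now let $p\nmid\Delta_r$ and $\dim B\le r$. There is $\mathbf g\in\F_p^r$ such that each $b\in B$ equals $l_b(\mathbf g)$ for a linear form $l_b$ as above. By construction, some $\mathbf g'\in\CC^r$ is a zero of exactly the same members of $\mathcal Q$ as $\mathbf g$. Put $\tau(b)=l_b(\mathbf g')$. This map preserves the relations in both directions, and it is injective because $x_1-x_2\in\mathcal F$.
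\end{proof}

Put $r(x)=\lceil(\log x)^{0.48}\rceil$, and let $\mathscr E(\mathcal F)$ be the set of primes $p$ dividing $\Delta_{r(p)}$. The number of these primes up to $x$ is at most
\[ \sum_{r\le r(x)}\log_2\Delta_r\le\exp\big(O_{\mathcal F}((\log x)^{0.96})\big), \]
so $\mathscr E(\mathcal F)$ is thin. We define $\mathscr E=\mathscr E(\mathcal F)$, where $\mathcal F$ consists of $x_1$, $x_1-x_2$ and the three polynomials defining $J_3$ and $T$.

In the proofs below we may assume that $p$ is large in terms of the parameters on which the implied constants depend, since $|A|\le p$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma(t)=(t,t^2)$. By Proposition \ref{wloc}, there is $B\subseteq A$ with $\Lambda_3(\gamma(A))\ll_\epsilon|A|^\epsilon\Lambda_3(\gamma(B))$ and
\[ \dim B\le\dim\gamma(B)\ll_\epsilon(\log2|A|)^8. \]
Suppose that $p\notin\mathscr E$ and $|A|\le\exp((\log p)^{1/17})$. Since $8/17<0.48$, we have $\dim B\le r(p)$. Lemma \ref{lift} and Proposition \ref{cx} then give $\Lambda_3(\gamma(B))=\Lambda_3(\gamma(\tau(B)))\ll_\epsilon|B|^\epsilon$. After rescaling $\epsilon$,
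\begin{equation}\label{lam}
\Lambda_3(\gamma(A))\ll_\epsilon|A|^\epsilon.
\end{equation}
If instead $|A|\le\exp((\log\log p)^{1/17})$, take $r=\lceil(\log\log p)^{0.48}\rceil$. Then $\dim B\le r$ and $\Delta_r<p$, so \eqref{lam} follows in the same way. Finally, orthogonality gives
\[ J_s(A)\le|A|^{2s-6}J_3(A)\le|A|^{2s-3}\Lambda_3(\gamma(A))^6.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $\mathcal F$ consist of $x_1-x_2$ and the polynomials in \eqref{vin}, and put $\mathscr E_{s,k}=\mathscr E(\mathcal F)$. Apply Theorem \ref{loc} to $\{(a,a^2,\dots,a^k):a\in A\}\subseteq\F_p^k$. This gives $B'\subseteq A$ with $\dim B'\le r(p)$ and
\[ |A|^{-s}J_{s,k}(A)\ll_{s,\epsilon}|A|^\epsilon|B'|^{-s}J_{s,k}(B'). \]
Take $B=\tau(B')$, with $\tau$ from Lemma \ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sp}]
A solution with a zero variable has one on each side, so there are $O(|A|^3)$ such solutions. We may thus assume that $0\notin A$. The proof of \eqref{lam} now applies to $\gamma(t)=(t,t)$ in the group $\F_p\times\F_p^\times$. Here $\tau(B)\subseteq\CC^\times$ because $x_1\in\mathcal F$. The theorem follows, since $T(A)\le|A|^3\Lambda_3(\gamma(A))^6$.
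\end{proof}

\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

\begin{proof}[Proof of Corollary \ref{cor1}]
The map sending $(a_1,a_2,a_3)$ to $(a_1+a_2+a_3,\,a_1^2+a_2^2+a_3^2)$ takes $A^3$ into $3A\times3S$. So $|A|^6\le|3A||3S|J_3(A)$ by the Cauchy--Schwarz inequality. Likewise $|A|^6\le|3A||A^{(3)}|T(A)$. Now apply Theorems \ref{main} and \ref{sp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
With $\gamma(t)=(t,t^2)$, the left side is at most $\Lambda_3(\gamma(A))\n{\mathfrak a}_2$. The claim is therefore \eqref{lam}.
\end{proof}

\end{document}
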